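\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Hf}{\dd\Gamma(\omega)}
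\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title[Stability of matter in the renormalized Nelson model]{Stability of Matter and the
Thermodynamic Limit in the Renormalized Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove stability of the second kind for non-relativistic Coulomb matter coupled to a possibly
massless quantized scalar field, with the ultraviolet cutoff removed by Nelson's renormalization.
For a massless field, our condition on the charges, coupling constants, and statistics is necessary
as well as sufficient. For fermions it includes the borderline where the attraction mediated by
the field exactly cancels the Coulomb repulsion. Below this borderline, we show that the grand
canonical ground state energy per volume has a thermodynamic limit that does not depend on the
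shape of the container. The proofs rest on a transport inequality, by which the field in a state
of finite energy is the sum of a vacuum field and a classical field of no larger mean energy.
As a byproduct we settle the stability problem for Fr\"ohlich polarons at the critical repulsion
$U=2\alpha$. No result requires weak coupling.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{General introduction}

In the Nelson model, non-relativistic matter particles emit and absorb the quanta of a relativistic
scalar field. Nelson showed that its ultraviolet cutoff can be removed once a logarithmically
divergent constant is added to the energy of each particle \cite{Nelson}. For one matter particle,
a good deal is known about the resulting operator at every coupling strength. In particular,
Hiroshima and Matte \cite{HM} proved existence and absence theorems for its ground states. Much less
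is known for many particles. Nelson's estimates deteriorate as the particle number $N$ grows, and
the positivity arguments of \cite{HM,MM} do not see the Pauli principle. The best lower bound on the
energy that we know of is of order $-N^3$ \cite{MM}; see also \cite{Bley}.

This article asks whether the renormalized model can describe matter in bulk. For Coulomb systems
without a field, the answer consists of two classical theorems: the energy is bounded from below by
a constant times $N$ \cite{DL,LT}, and the energy per volume has a limit \cite{LL}. Lower bounds
of this kind are also known in the presence of the quantized radiation field \cite{FFG,LiebLoss}, but
they require an ultraviolet cutoff and their constants depend on it. We prove both theorems, the
second one at zero temperature, for the Nelson model \emph{without any cutoff}.

The following data are fixed throughout:
\begin{enumerate}
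\item[$\bullet$] finitely many species $s=1,\dots,S$ of matter particles. Each has a mass $m_s>0$,
an electric charge $z_s\in\RR$, and a coupling constant $g_s\in\RR$, with $(z_s,g_s)\ne(0,0)$.
Each is either a Fermi species or a Bose species. Different spin states count as different species.
\item[$\bullet$] a mass $\mu\ge0$ of the field quanta. For $k\in\RR^3$ and $\Lambda\ge1$ we put
\[
\omega(k):=(k^2+\mu^2)^{1/2},\qquad v:=(2\pi)^{-1}\omega^{-1/2},\qquad
v_\Lambda(k):=v(k)e^{-k^2/\Lambda^2}.
\]
\end{enumerate}
Unless we say otherwise, $c,C>0$ denote constants that depend on these data only. We use the
following notation:
\begin{enumerate}
\item[$\bullet$] $\V{N}\in\NN_0^S$ is the vector of particle numbers and $N:=\sum_sN_s$. The
indices $i,j$ label particles, and $m_j,z_j,g_j$ are the data of the species of particle $j$.
For open $\cG\subset\RR^3$, the space $\sP_{\V{N}}(\cG)\subset L^2(\cG^N)$ consists of the
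functions that are antisymmetric within each Fermi species and symmetric within each Bose species.
\item[$\bullet$] $\sF$ is the bosonic Fock space over $L^2(\RR^3)$, $\Hf$ is the field energy,
$\vp(h)=a^\dagger(h)+a(h)$, and $e_x(k):=e^{-ik\cdot x}$.
\item[$\bullet$] On $\sP_{\V{N}}(\cG)\otimes\sF$, with Dirichlet conditions for the matter
particles, we set
\begin{gather*}
H_{\V{N},\cG,\Lambda}:=\sum_{j=1}^N\Big(-\frac{\Delta_j}{2m_j}+g_j\vp(e_{x_j}v_\Lambda)
+E^{\ren}_{j,\Lambda}\Big)+V+\Hf,\\
V:=\sum_{i<j}\frac{z_iz_j}{|x_i-x_j|},\qquad
E^{\ren}_{j,\Lambda}:=\int_{\RR^3}\frac{g_j^2v_\Lambda^2}{\omega+k^2/2m_j}\,\dd k.
\end{gather*}
The renormalized Nelson operator $H_{\V{N},\cG}$ is the limit as $\Lambda\to\infty$; see
Subsection~\ref{ssecren}. We write $E_{\V{N},\cG}:=\inf\sigma(H_{\V{N},\cG})$, and we omit $\cG$
when $\cG=\RR^3$.
\end{enumerate}

\subsection{Description of Results}

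Two particles held fixed at distance $r$ interact through the field with the potential
$-g_ig_je^{-\mu r}/r$. Hence two nearby clusters of composition $\V{n}\in[0,\infty)^S$ repel or
attract each other according to the sign of
\[
Q(\V{n}):=(\V{z}\cdot\V{n})^2-(\V{g}\cdot\V{n})^2 .
\]
This suggests the following conditions:
\begin{enumerate}
\item[(A)] $Q(\V{n})\ge0$ for all $\V{n}\in[0,\infty)^S$.
\item[(B)] $Q(\V{n})>0$ for all non-zero $\V{n}\in[0,\infty)^S$ that vanish on the Fermi species.
\end{enumerate}
If all charges have the same sign, they say that $|g_s|\le|z_s|$, with strict inequality for the
Bose species. If both signs occur, then (A) says that $\V{g}=\lambda\V{z}$ with $|\lambda|\le1$,
as for electrons and holes in a piezoelectric crystal. If Bose species are present, (B) then adds
that their charges have the same sign and that $|\lambda|<1$.

The static picture is no more than a heuristic guide. The actual interaction is retarded, and the
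self-energy of a static particle diverges linearly in $\Lambda$, whereas the counter term is
logarithmic. Nevertheless, it gives the right answer.

\begin{thm}[Stability of Matter]\label{thmstab}
Assume {\rm(A)} and {\rm(B)}. Then $H_{\V{N},\Lambda}\ge-CN$ for all $\V{N}$ and all
$\Lambda\ge1$. In particular,
\[
E_{\V{N}}\ge-CN.
\]
\end{thm}

\begin{proof}
See the end of Subsection~\ref{ssecCoulomb}.
\end{proof}

For $\V{g}=0$ this is the theorem of Dyson and Lenard for finite masses. The next theorem, whose
second part goes back to Dyson \cite{Dyson} when $\V{g}=0$, shows that the conditions are sharp.

\begin{thm}[Absence of Stability]\label{thminstab}
\
\begin{enumerate}
\item[{\rm(1)}] If {\rm(A)} fails, then $E_{\V{N}}\le-cN^{7/3}$ for infinitely many $\V{N}$.
\item[{\rm(2)}] If two Bose species have charges of opposite sign, or if $\mu=0$ and
$|g_s|=|z_s|$ for some Bose species, then $E_{\V{N}}\le-cN^{7/5}$ for infinitely many $\V{N}$.
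\end{enumerate}
Hence, for $\mu=0$, the quotient $E_{\V{N}}/N$ is bounded from below if and only if {\rm(A)} and
{\rm(B)} hold.
\end{thm}

\begin{proof}
See Subsection~\ref{ssecinstab}.
\end{proof}

For $\mu>0$, the only case left undecided is that of a Bose species with $|g_s|=|z_s|$.

We turn to the thermodynamic limit. For chemical potentials $\V{\zeta}\in\RR^S$, the grand
canonical ground state energy in a container $\cG$ is
\[
E(\cG):=\inf_{\V{N}\in\NN_0^S}\big\{E_{\V{N},\cG}-\V{\zeta}\cdot\V{N}\big\}.
\]
Only the matter is confined; the field lives in all of $\RR^3$. Without the field, results of the
following type are due to Lieb and Lebowitz \cite{LL} and to Hainzl, Lewin, and Solovej \cite{HLS}.
They also treat positive temperatures, which we do not.

\begin{thm}[Thermodynamic Limit]\label{thmTL}
Let $\mu\ge0$ and $\V{g}=\lambda\V{z}$ with $|\lambda|<1$, and assume that the charges of all Bose
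species have the same sign. Then, for every $\V{\zeta}\in\RR^S$, there is a number
$p(\V{\zeta})\in[0,\infty)$ such that
\[
\lim_{L\to\infty}\frac{E(L\cG)}{|L\cG|}=-p(\V{\zeta})
\]
for every non-empty, bounded, open $\cG\subset\RR^3$ whose boundary has measure zero.
\end{thm}

\begin{proof}
See Section~\ref{secTL}. By Remark~\ref{rempos}, the pressure $p$ is not identically zero if
charges of both signs occur.
\end{proof}

All three theorems come from a comparison with a \emph{classical} field. For normalized
$\psi\in\sP_{\V{N}}\cap H^1$, let $\av{\cdot}_\psi$ be the expectation in $\psi$ and let
$\rho_{\psi,s}$ be the density of species $s$. Put $\rho_\psi^{g}:=\sum_sg_s\rho_{\psi,s}$ and,
with $\hat\rho(k):=\int e_x(k)\rho(x)\dd x$,
\begin{gather*}
T[\psi]:=\sum_j\frac{\|\nabla_j\psi\|^2}{2m_j},\qquad
D_\mu(\rho):=\frac12\iint\frac{e^{-\mu|x-y|}}{|x-y|}\rho(x)\rho(y)\,\dd x\,\dd y
=\int\frac{v^2}{\omega}|\hat\rho|^2\dd k,\\
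\cE[\psi]:=T[\psi]+\av{V}_\psi-D_\mu(\rho^g_\psi),\qquad E^{\cl}_{\V{N}}:=\inf_\psi\cE[\psi]\le0 .
\end{gather*}
In polaron theory $\cE$ is called the Pekar-Tomasevich functional. It is known to describe the
strong coupling limit there \cite{LiebThomas,AH}, but with errors that grow like a high power of
$N$.

\begin{thm}[Comparison with a Classical Field]\label{thmcl}
Let $\mu=0$ and $\ve,\kappa\in(0,1)$. Then, without any condition on $\V{z}$ and $\V{g}$,
\[
(1+\ve)E^{\cl}_{\V{N}}-C_{\ve,\kappa}N^{1+\kappa}\le E_{\V{N}}\le E^{\cl}_{\V{N}}+CN\log(2N),
\qquad N\ge1.
\]
\end{thm}

\begin{cor}[One Species]\label{corone}
Let $\mu=0$ and $S=1$. For large $N$, the energy $E_N$ behaves as follows, where $\asymp$ means
upper and lower bounds with positive constants:
\[
\begin{array}{l|ccc}
&|g|<|z|&|g|=|z|&|g|>|z|\\ \hline
\text{fermions}&\ge-CN&\ge-CN&\asymp-N^{7/3}\\
\text{bosons}&\ge-CN&\asymp-N^{7/5}&\asymp-N^{3}
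\end{array}
\]
In the three unstable cases, $E_N/E_N^{\cl}\to1$.
\end{cor}

\begin{proof}
Theorem~\ref{thmcl} and Corollary~\ref{corone} are proved in Subsection~\ref{sseccl}.
\end{proof}

The closest earlier work concerns the Fr\"ohlich polaron, which needs no infinite
renormalization. There $\omega=1$ and $v=(2\pi|k|)^{-1}$, and one writes $U=z^2$ and
$2\alpha=g^2$. Griesemer and M{\o}ller \cite{GM} found the $N^{7/3}$ instability of fermions for
$U<2\alpha$. Frank, Lieb, Seiringer, and Thomas \cite{FLST} proved stability for $U>2\alpha$. As
far as we know, the case $U=2\alpha$ has been resolved only for the classical field: for fermions
in \cite{GM}, and for bosons by Benguria, Frank, and Lieb \cite{BFL}.

\begin{thm}[Polarons at the Critical Repulsion]\label{thmpol}
Theorems~\ref{thmstab}, \ref{thminstab}, and~\ref{thmcl} and Corollary~\ref{corone}, read with
$\mu=0$, also hold for $\omega=1$ and $v=(2\pi|k|)^{-1}$. In particular, at $U=2\alpha$ and for
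every $\alpha>0$, the energy of $N$ Fr\"ohlich polarons is at least $-CN$ for fermions, and it is
of order $-N^{7/5}$ for bosons.
\end{thm}

\begin{proof}
Proposition~\ref{propren} holds with a simpler proof, because now $|k|\beta_j$ converges in $L^2$.
The counter terms have finite limits. Sections~\ref{secstab} and~\ref{secinstab} and the appendix
use only that $0<\omega\le C(1+|k|)$ and $v^2/\omega=(2\pi)^{-2}(k^2+\mu^2)^{-1}$.
\end{proof}

Let us describe the main idea. The counter term is tuned to the full kinetic energy, and the sharp
threshold requires the full field energy. So we cannot spend a small fraction of either on the
ultraviolet problem and treat the rest as static. Instead we decompose the \emph{random
variable} that represents the field in a given state. By Lemma~\ref{lemtransport}, it is the sum
of a field with exactly the vacuum distribution and a classical field whose mean energy is at most
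the quantum field energy. The classical part produces the term $-D_\mu$ with the exact constant.
The vacuum part acts on each particle as a singular random potential. It absorbs the counter term
at a cost that is bounded per particle, because this is now a one-body problem. The wave function
of the matter may have any sign in this argument, so the Pauli principle remains available.

\subsection*{Organization of the Article}
\begin{enumerate}
\item[$\bullet$] Section~\ref{secdefs} recalls $\cQ$-space and Nelson's construction.
\item[$\bullet$] Stability is proved in Section~\ref{secstab}, with one probabilistic estimate
postponed to the appendix.
\item[$\bullet$] Section~\ref{secinstab} deals with the unstable cases.
\item[$\bullet$] The thermodynamic limit is treated in Section~\ref{secTL}.
\end{enumerate}

\section{Definitions and Preliminary Results}\label{secdefs}

This section collects three known ingredients: the Gaussian representation of $\sF$, the removal of
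the cutoff at fixed $\V{N}$, and a decomposition of the Coulomb potential.

\subsection{Vacuum Fields and Polynomial Vectors}

Let $\fr$ be the real Hilbert space of all $h\in L^2(\RR^3)$ with $\overline{h(k)}=h(-k)$. A
\emph{vacuum field} on a probability space is a linear map $\phi$ from $\fr$ to centered Gaussian
random variables such that $\EE[\phi(h)^2]=\|h\|^2$. For finite $\Lambda$, the random function
$x\mapsto\phi(e_xv_\Lambda)$ has a smooth version, which we always use. We identify $\sF$ with a
space $L^2(\cQ,\nu)$ on which the operators $\vp(h)$, $h\in\fr$, act by multiplication and form a
vacuum field \cite{Simon}.

Let $\sK$ be a Hilbert space. We call $\Psi\in\sK\otimes\sF$ a \emph{polynomial vector} if it is a
$\sK$-valued polynomial in finitely many variables $q_l=\vp(f_l)$ with $f_l\in\fr$ and
$\omega f_l\in L^2$. After a change of basis we may assume that the $f_l$ are orthonormal and that
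$\av{f_l,\omega f_{l'}}=\omega_l\delta_{ll'}$. Then the $q_l$ are independent standard Gaussian
variables and, since $a(k)\Psi=\sum_lf_l(k)\partial_l\Psi$,
\begin{equation}\label{Dirichlet}
\|\Hf^{1/2}\Psi\|^2=\sum_l\omega_l\int_\cQ\|\partial_l\Psi\|_\sK^2\,\dd\nu .
\end{equation}

\subsection{The Renormalized Operator}\label{ssecren}

For finite $\Lambda$, the operator $H_{\V{N},\cG,\Lambda}$ is an infinitesimal form perturbation
of $H^0:=-\sum_j\Delta_j/2m_j+\Hf$. Hence polynomial vectors with coefficients in $H_0^1(\cG^N)$
are a form core. All operator inequalities below are meant in the sense of forms. For $K\ge1$ we set
\[
\beta_j:=\frac{g_jv_\Lambda1_{\{|k|>K\}}}{\omega+k^2/2m_j},\qquad
w_{ij}(x):=\int\big(\omega\beta_i\beta_j-g_iv_\Lambda\beta_j-g_jv_\Lambda\beta_i\big)e^{ik\cdot x}\dd k.
\]
The last integrand is bounded by $C|k|^{-3}1_{\{|k|>K\}}$. We shall use the Sobolev bound
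\begin{equation}\label{L2pot}
|w|\le C\|w\|_2(1-\Delta),\qquad w\in L^2(\RR^3).
\end{equation}

\begin{prop}[Nelson]\label{propren}
As $\Lambda\to\infty$, $H_{\V{N},\cG,\Lambda}$ converges in the strong resolvent sense to a
semi-bounded self-adjoint operator $H_{\V{N},\cG}$, and
$\inf\sigma(H_{\V{N},\cG,\Lambda})\to E_{\V{N},\cG}$.
\end{prop}

\begin{proof}
We recall the argument of \cite{Nelson}; see \cite[Appendices~B and~C]{HM} for $\mu=0$ and
Dirichlet conditions. Conjugate with the Weyl operators $\sW(\sum_je_{x_j}\beta_j)$, which
converge strongly. This gives $H^0+V$ plus three kinds of terms. First, there are the interaction
and counter terms of the modes $|k|\le K$. Second, there is $\sum_{i\ne j}w_{ij}(x_i-x_j)$. Both are
infinitesimally form bounded, uniformly in $\Lambda$, and converge in form norm. Third, for every
$j$ there is Nelson's one-particle form, which is linear and quadratic in $\beta_j$. By the cited
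estimates, it is bounded relative to $H^0+1$ and depends continuously on $\beta_j$ with respect to
the norm $\||k|^{3/4}\beta_j\|$. In this norm $\beta_j$ converges, and it is small for large $K$.
So, if $K$ is large depending on $\V{N}$, the conjugated operators are uniformly semi-bounded and
converge in the norm resolvent sense.
\end{proof}

The same proof shows that a sharp cutoff leads to the same limit.

\subsection{The Coulomb Potential as an Integral over Balls}

On the set of balls $B=B(y,R)$ in $\RR^3$ we introduce the measure
$\dd\fm:=(2\pi R^5)^{-1}\dd y\,\dd R$. Fefferman and de la Llave \cite{FdlL} observed that
$\int1_B(x)1_B(x')\dd\fm=1/(2|x-x'|)$. Let $\V{n}_B\in\NN_0^S$ count the particles of each species
in $B$, and write $|\V{n}|:=\sum_sn_s$. Then
\begin{equation}\label{balls}
V=\int\Big((\V{z}\cdot\V{n}_B)^2-\sum_sz_s^2n_{B,s}\Big)\dd\fm,\qquad
D_0(\rho_\psi^g)=\int\av{\V{g}\cdot\V{n}_B}_\psi^2\,\dd\fm .
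\end{equation}
We also record a crude consequence of Hardy's inequality,
\begin{equation}\label{Hardy}
\sum_{i<j}\av{|x_i-x_j|^{-1}}_\psi+D_0\Big(\sum_s\rho_{\psi,s}\Big)\le CN^2\,T[\psi]^{1/2}.
\end{equation}

\section{Stability of Matter}\label{secstab}

We first decompose the field, then eliminate it, and finally bound the remaining classical
functional.

\subsection{Decomposition of the Field}

The next lemma combines Talagrand's transport inequality \cite{Talagrand} with the logarithmic
Sobolev inequality of Gross \cite{Gross}. It does so one coordinate at a time, as in
\cite{Talagrand}, which allows each mode to keep its own frequency. Similar decompositions of
Euclidean fields are the basis of the variational method of Barashkov and Gubinelli \cite{BG}.

\begin{lem}\label{lemtransport}
Let $\Psi\in\sK\otimes\sF$ be a normalized polynomial vector, and let $\EE$ be the expectation
with respect to $\PP:=\|\Psi\|_\sK^2\,\nu$. Then there is a random vector $f$, with values in a
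finite dimensional subspace of $\fr$, such that
\[
\phi(h):=\vp(h)-2\av{h,f},\qquad h\in\fr,
\]
is a vacuum field on $(\cQ,\PP)$, and $\EE\big[\|\omega^{1/2}f\|^2\big]\le\|\Hf^{1/2}\Psi\|^2$.
\end{lem}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\RR$. Suppose that $b^2\gamma$ is a probability
measure, with $b$ locally Lipschitz, and that $\tau$ is the increasing map transporting it to
$\gamma$. The two cited inequalities state that
\begin{equation}\label{TG}
\int(t-\tau(t))^2b(t)^2\dd\gamma(t)\le2\int b^2\log(b^2)\,\dd\gamma\le4\int|b'|^2\dd\gamma .
\end{equation}
Let $q_1,\dots,q_n$ be as in \eqref{Dirichlet}, and define
\[
b_l(q_1,\dots,q_l):=\Big(\int\|\Psi\|_\sK^2\,\dd\gamma(q_{l+1})\cdots\dd\gamma(q_n)\Big)^{1/2},
\qquad b_0=1.
\]
Each $b_l^2$ is a non-zero polynomial, so $b_l>0$ almost everywhere. Under $\PP$, the conditional
law of $q_l$ given $q_1,\dots,q_{l-1}$ is $(b_l/b_{l-1})^2\gamma$. Let $\xi_l$ be the image of $q_l$
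under the increasing map that transports this law to $\gamma$. Then $\xi_l$ is a standard Gaussian
variable independent of $q_1,\dots,q_{l-1}$, and hence of $\xi_1,\dots,\xi_{l-1}$. By \eqref{TG}
and the Cauchy-Schwarz inequality,
\[
\EE[(q_l-\xi_l)^2]\le4\int|\partial_lb_l|^2\dd\nu\le4\int\|\partial_l\Psi\|_\sK^2\dd\nu .
\]
In view of \eqref{Dirichlet}, the vector $f:=\frac12\sum_l(q_l-\xi_l)f_l$ satisfies the energy
bound. We have $\phi(f_l)=\xi_l$, and $\phi(h)=\vp(h)$ if $h$ is orthogonal to all $f_l$. Since the
density of $\PP$ depends only on $q_1,\dots,q_n$, the latter variables keep their joint law under
$\PP$ and remain independent of $q_1,\dots,q_n$. Thus $\phi$ is a vacuum field.
\end{proof}

\subsection{Elimination of the Quantized Field}

A particle in a vacuum field is described by a random Schr\"odinger operator. Its potential is
about as rough as two-dimensional white noise, for which the renormalized operator was constructed
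in \cite{AC}. In the limit $\Lambda\to\infty$ it no longer dominates any multiple of $-\Delta$. It
does dominate a weighted kinetic energy, and the weight can be taken uniformly close to $1$.

\begin{lem}\label{lemone}
Let $\phi$ be a vacuum field, $1\le\Lambda<\infty$, and $\ve,\delta,\kappa\in(0,1)$. Then there
are smooth random functions $u_s:\RR^3\to[-\delta,\delta]$ and a random function $A\ge0$ with
\begin{equation}\label{EA}
\sup_{y\in\RR^3}\EE\Big[\sup_{|x-y|\le1}A(x)\Big]\le C_\kappa\ve^{-1}\delta^{-\kappa},
\end{equation}
such that, almost surely, for all species $s$ and all compactly supported $\psi\in H^1(\RR^3)$,
\[
\frac{\|\nabla\psi\|^2}{2m_s}+\int\big(g_s\phi(e_xv_\Lambda)+E^{\ren}_{s,\Lambda}\big)|\psi|^2\dd x
\ge\frac{1-\ve}{2m_s}\|(\nabla-\nabla u_s)\psi\|^2-\int A|\psi|^2\dd x .
\]
The constant $C_\kappa$ does not depend on $\Lambda$.
\end{lem}

\begin{proof}
See Appendix~\ref{appone}.
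\end{proof}

For smooth real functions $\V{u}=(u_1,\dots,u_S)$ we write
\[
T^{\V{u}}[\psi]:=\sum_j\frac1{2m_j}\big\|\big(\nabla_j-(\nabla u_j)(x_j)\big)\psi\big\|^2 .
\]
We call $(\psi,\V{u})$ a \emph{$\delta$-pair} if $\psi\in\sP_{\V{N}}\cap H^1$ is normalized and
compactly supported and $\|u_s\|_\infty\le\delta$ for all $s$.

\begin{prop}\label{propelim}
Let $\ve,\delta,\kappa\in(0,1)$ and $\theta\in[0,1)$. Let $W$ be a real potential that is symmetric
within each species, with $|W|$ bounded by a multiple of $\sum_{i<j}|x_i-x_j|^{-1}$. Then, for all
$\V{N}$ and $1\le\Lambda<\infty$,
\[
H_{\V{N},\Lambda}+W-\theta\,\Hf\ge I-C_\kappa\ve^{-1}\delta^{-\kappa}N,
\]
where
\[
I:=\inf_{\delta\text{-pairs}}\Big\{(1-\ve)T^{\V{u}}[\psi]+\av{V+W}_\psi
-\frac{D_\mu(\rho^g_\psi)}{1-\theta}\Big\}.
\]
\end{prop}

\begin{proof}
Denote the form of the left hand side by $\mathfrak{h}$. It suffices to consider polynomial
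vectors $\Psi$.

\emph{Step 1.} The function $A$ is unbounded on $\RR^3$, so we must keep the particles from
seeking out its large values. We localize them symmetrically, in the manner of Lieb and Loss
\cite{LiebLoss}. Pick a real $\chi\in C_0^\infty(B(0,1))$ with $\|\chi\|_2=1$, and put
\[
F_{\V{y}}(x_1,\dots,x_N):=\Big(\frac1{N!}\sum_{\pi}\prod_j\chi(x_j-y_{\pi(j)})^2\Big)^{1/2},
\qquad\V{y}\in\RR^{3N},
\]
where $\pi$ runs through all permutations. This function is Lipschitz continuous and totally
symmetric. We have $\int F_{\V{y}}^2\dd\V{y}=1$ and, by the Cauchy-Schwarz inequality,
$\int|\nabla_jF_{\V{y}}|^2\dd\V{y}\le\|\nabla\chi\|_2^2$. Therefore
\[
\mathfrak{h}[\Psi]\ge\int\mathfrak{h}[F_{\V{y}}\Psi]\,\dd\V{y}-CN\|\Psi\|^2 .
\]
So we may assume that $\Psi$ is a normalized polynomial vector supported in the support of some
$F_{\V{y}}$. On that set, every function $A\ge0$ satisfies
\begin{equation}\label{sumA}
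\sum_jA(x_j)\le\sum_j\sup_{|x-y_j|\le1}A(x).
\end{equation}

\emph{Step 2.} Let $\PP$, $f$, and $\phi$ be given by Lemma~\ref{lemtransport} with
$\sK=\sP_{\V{N}}$. Then $\psi:=\Psi/\|\Psi\|_\sK$ is a random normalized element of $\sP_{\V{N}}$,
and
\begin{align*}
\mathfrak{h}[\Psi]\ge{}&\EE\Big[T[\psi]+\Big\langle\sum_j\big(g_j\phi(e_{x_j}v_\Lambda)
+E^{\ren}_{j,\Lambda}\big)+V+W\Big\rangle_\psi\Big]\\
&+\EE\Big[(1-\theta)\|\omega^{1/2}f\|^2+2\av{v_\Lambda\hat\rho^g_\psi,f}\Big].
\end{align*}
Completing the square shows that the last integrand is at least $-D_\mu(\rho_\psi^g)/(1-\theta)$.
In the first line we apply Lemma~\ref{lemone} to each variable $x_j$. Together with \eqref{sumA}
this gives
\[
\mathfrak{h}[\Psi]\ge I-\sum_j\EE\Big[\sup_{|x-y_j|\le1}A(x)\Big].
\]
The points $y_j$ are not random, and $\phi$ is a vacuum field under $\PP$. So \eqref{EA} applies.
\end{proof}

\subsection{Coulomb Estimates}\label{ssecCoulomb}

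We now bound $I$ from below. The second part of the next lemma is the local exclusion principle of
Dyson and Lenard \cite{DL}. The first part lets repulsion take over its role for bosons; compare
\cite{FLST,LPS}.

\begin{lem}\label{lemkin}
Let $0<r\le1$.
\begin{enumerate}
\item[{\rm(1)}] Given a finite subset of $\RR^3$ and an integer $J\ge1$, let $d_J(x)$ be the
distance from $x$ to the $J$-th nearest of its points, with $d_J:=\infty$ if it has fewer than $J$
points. Let $J\ge2$, let $u$ be smooth with $|u|\le1$, and let $\psi\in H^1(\RR^3)$ have compact
support. Then
\[
\int\frac{|\psi|^2}{d_1}\le CJ^{2/3}\int\Big(r|(\nabla-\nabla u)\psi|^2
+\Big(\frac1{d_J}+\frac1r\Big)|\psi|^2\Big).
\]
\item[{\rm(2)}] For every $1$-pair $(\psi,\V{u})$ and every Fermi species $s$,
\[
\int\av{(n_{B,s}-1)_+}_\psi\,\dd\fm\le C\big(rT^{\V{u}}[\psi]+N/r\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Passing to $e^{-u}\psi$, we may assume that $u=0$. The function
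$R(x):=\frac14\min\{d_J(x),r\}$ is positive and has Lipschitz constant $1/4$. Cover $\RR^3$ with
bounded overlap by balls $B=B(x,R(x))$. The ball $B(x,2R(x))$ contains fewer than $J$ points of the
set, so $\int_Bd_1^{-3/2}\le CJR(x)^{3/2}$. The H\"older and Sobolev inequalities on $B$ give
\[
\int_B\frac{|\psi|^2}{d_1}\le CJ^{2/3}R(x)\|\psi\|_{L^6(B)}^2
\le CJ^{2/3}\int_B\Big(R(x)|\nabla\psi|^2+\frac{|\psi|^2}{R(x)}\Big).
\]
On $B$ we have $1/R(x)\le5(1/d_J+1/r)$. Now sum over the balls.

(2) Let $B$ have radius $R$, and let $P_B$ be the projection in $L^2(\RR^3)$ onto the span of
$1_Be^{u_s}$. By Poincar\'e's inequality, the one-body form $\int_B|(\nabla-\nabla u_s)\,\cdot\,|^2$
is at least $cR^{-2}(1_B-P_B)$. Sum this over the particles of species $s$. On antisymmetric
functions the sum of the $P_B$ is a projection, and it vanishes where $n_{B,s}=0$. So the sum of the
forms is at least $cR^{-2}(n_{B,s}-1)_+$. Integration over the center of $B$ yields
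$\int\av{(n_{B,s}-1)_+}_\psi\dd y\le CR^5T^{\V{u}}[\psi]$. We use this for $R\le r$, and we use
$\int n_{B,s}\dd y\le CR^3N$ for $R>r$.
\end{proof}

For later use we keep a positive remainder in the next estimate. Put
\[
G(\V{n}):=\big(Q(\V{n})+|\V{n}|\big)1_{\{|\V{n}|\ge2\}},\qquad\cR:=\int G(\V{n}_B)\,\dd\fm .
\]
Under (A) we have $0\le G(\V{n})\le C|\V{n}|(|\V{n}|-1)$, so that
$0\le\cR\le C\sum_{i<j}|x_i-x_j|^{-1}$.

\begin{prop}\label{propCoulomb}
Assume {\rm(A)} and {\rm(B)}. Then every $1$-pair satisfies
\[
\tfrac12T^{\V{u}}[\psi]+\av{V}_\psi-D_0(\rho^g_\psi)\ge\tfrac12\av{\cR}_\psi-CN .
\]
\end{prop}

\begin{proof}
As in \cite{BFL}, we make the functional linear by passing to the state $\psi\otimes\psi$ of $2N$
particles, whose expectation we denote by $\av{\cdot}$. Let $\V{n}$ and $\V{n}'$ count the
particles of the two copies in $B$, and let $t:=|\V{n}|+|\V{n}'|$. By \eqref{balls},
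\[
2\av{V}_\psi-2D_0(\rho^g_\psi)-\av{\cR}_\psi=\int\av{\Phi}\,\dd\fm,
\]
where
\[
\Phi:=(\V{z}\cdot\V{n})^2+(\V{z}\cdot\V{n}')^2-\sum_sz_s^2(n_s+n_s')
-2(\V{g}\cdot\V{n})(\V{g}\cdot\V{n}')-\frac{G(\V{n})+G(\V{n}')}2 .
\]
If $t\le1$, then $\Phi=0$. In general $\Phi\ge\frac12(Q(\V{n})+Q(\V{n}'))-Ct$.

Let $n_F$ be the number of fermions counted by $\V{n}$. By (B) and compactness there is
$c_0\in(0,1)$ such that $Q(\V{n})\ge c_0|\V{n}|^2$ whenever $n_F\le c_0|\V{n}|$. Let $\Xi$ be the
sum of $(n_s-1)_++(n'_s-1)_+$ over the Fermi species, and let $J\ge4S/c_0$ be an integer. We claim
that
\[
Q(\V{n})+Q(\V{n}')+J\,\Xi\ge c_0Jt/4,\qquad\text{if }t>J.
\]
Indeed, say $|\V{n}|\ge t/2$. If $n_F\le c_0|\V{n}|$, then $Q(\V{n})\ge c_0t^2/4$. Otherwise
$\Xi\ge c_0t/2-S\ge c_0t/4$. All three terms on the left are non-negative by (A), so the claim
follows. Consequently,
\begin{equation}\label{Phibd}
\Phi\ge\frac{c_0J}8\,t1_{\{t>J\}}-Ct1_{\{t>1\}}-\frac J2\,\Xi .
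\end{equation}

Let $d_{J,j}$ be the distance from the $j$-th of the $2N$ particles to its $J$-th nearest neighbor,
and put $Y_J:=\sum_j1/d_{J,j}$. A ball $B(y,R)$ that contains $x_j$ and another particle has
$R\ge d_{1,j}/2$. A ball with $R>2d_{J,j}$ and $|y-x_j|<R/2$ contains $x_j$ and at least $J$ other
particles. Hence, with universal constants,
\[
\int t1_{\{t>1\}}\dd\fm\le CY_1,\qquad\int t1_{\{t>J\}}\dd\fm\ge cY_J .
\]
We integrate \eqref{Phibd}. We bound $\av{Y_1}$ by applying Lemma~\ref{lemkin}(1) to each variable,
with the others held fixed, and we bound the contribution of $\Xi$ by Lemma~\ref{lemkin}(2). The
result is
\[
\int\av{\Phi}\,\dd\fm\ge(cJ-CJ^{2/3})\av{Y_J}-CJ\big(rT^{\V{u}}[\psi]+N/r\big),
\]
with constants independent of $J$ and $r$. Choose $J$ so large that the first term is non-negative,
and then $r$ so small that $CJr\le1$.
\end{proof}

\begin{thm}\label{thmmain}
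Let $\theta\in[0,1)$. Assume that {\rm(A)} and {\rm(B)} hold with $(1-\theta)^{-1/2}\V{g}$ in place
of $\V{g}$, and let $\cR_\theta$ be the corresponding remainder. Then, for all $\V{N}$ and
$1\le\Lambda<\infty$,
\[
H_{\V{N},\Lambda}\ge\theta\,\Hf+\tfrac12\cR_\theta-C_\theta N .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmmain} and Theorem~\ref{thmstab}]
Apply Proposition~\ref{propelim} with $W=-\cR_\theta/2$ and $\ve=\delta=\kappa=1/2$. Since
$D_\mu\le D_0$, Proposition~\ref{propCoulomb} gives $I\ge-C_\theta N$. Theorem~\ref{thmstab}
follows from the case $\theta=0$ and Proposition~\ref{propren}.
\end{proof}

\section{Absence of Stability}\label{secinstab}

We bound $E_{\V{N}}$ from above by the classical energy and insert known trial functions. After
that we complete the comparison of the two energies.

\subsection{Upper Bounds}\label{ssecinstab}

\begin{prop}\label{propupper}
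For all $\mu\ge0$ and $N\ge1$, we have $E_{\V{N}}\le E^{\cl}_{\V{N}}+CN\log(2N)$.
\end{prop}

\begin{proof}
Pick $\psi$ with $\cE[\psi]\le E^{\cl}_{\V{N}}+1\le1$. Then $T[\psi]\le CN^4$ by \eqref{Hardy}.
For $0<\sigma\le K$ and $\V{x}=(x_1,\dots,x_N)$, let $\Psi(\V{x})$ be $\psi(\V{x})$ times the
normalized coherent state with parameter
\[
f_{\V{x}}:=-1_{\{\sigma<|k|\le K\}}\frac{v_\Lambda\hat\rho^g_\psi}{\omega}-\sum_je_{x_j}\beta_j\in\fr .
\]
The kinetic energy of $\Psi$ is $T[\psi]+\sum_j\|k\beta_j\|^2/2m_j$. In the coherent state, $\Hf$
has expectation $\|\omega^{1/2}f_{\V{x}}\|^2$, and $\vp(h)$ with $h\in\fr$ has expectation
$2\av{h,f_{\V{x}}}$. The diagonal terms cancel the part $|k|>K$ of the counter terms, which leaves
\begin{align}\nonumber
\av{\Psi,H_{\V{N},\Lambda}\Psi}={}&T[\psi]+\Big\langle V+\sum_{i\ne j}w_{ij}(x_i-x_j)\Big\rangle_\psi
-\int_{\sigma<|k|\le K}\frac{v_\Lambda^2}{\omega}|\hat\rho_\psi^g|^2\dd k\\ \label{trial}
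&+\sum_j\int_{|k|\le K}\frac{g_j^2v_\Lambda^2}{\omega+k^2/2m_j}\dd k .
\end{align}
The last line is at most $CN\log(2K)$. The potentials $w_{ij}$, and the kernel of the part $|k|>K$
of $D_\mu$, have $L^2$-norms at most $CK^{-1/2}$. We let $\Lambda\to\infty$ and $\sigma\downarrow0$
and obtain from \eqref{L2pot}
\[
E_{\V{N}}\le\cE[\psi]+CN\log(2K)+CN^2K^{-1/2}(1+T[\psi]).
\]
Now take $K=N^{12}$.
\end{proof}

We shall use the following result of Benguria, Frank, and Lieb \cite{BFL}. For a symmetric
normalized function $\psi$ of $N$ variables with density $\rho_\psi$, put
$X[\psi]:=\sum_{i<j}\av{|x_i-x_j|^{-1}}_\psi-D_0(\rho_\psi)$. Then, for all $a,b>0$,
\begin{equation}\label{BFL}
\inf_\psi\big\{a\|\nabla\psi\|^2+bX[\psi]\big\}\asymp-N^{7/5},\qquad N\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thminstab}]
By Proposition~\ref{propupper} it suffices to prove (1) and (2) for $E^{\cl}_{\V{N}}$.

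(1) There is $\V{n}\in\NN_0^S$ with $Q(\V{n})<0$. Let $\V{N}=M\V{n}$ with $M\in\NN$. Pick a real
$\chi\in C_0^\infty(\RR^3)$ with $\sum_{a\in\ZZ^3}\chi(\cdot-a)^2=1$. The functions
$\chi(x)e^{2\pi ia\cdot x}$, $a\in\ZZ^3$, are orthonormal. For each Fermi species we take the
Slater determinant of the $N_s$ functions with the smallest $|a|$, and for each Bose species we take
$\chi^{\otimes N_s}$. The product of these states has densities $N_s\chi^2$ and kinetic energy at
most $CM^{5/3}$. Its Coulomb energy is at most $(\V{z}\cdot\V{N})^2D_0(\chi^2)$, because the
exchange terms are non-positive. We dilate it to the length scale $\ell$ and use
$D_0(\rho)-D_\mu(\rho)\le\mu\|\rho\|_1^2/2$. This gives
\[
E^{\cl}_{\V{N}}\le CM^{5/3}\ell^{-2}+M^2Q(\V{n})D_0(\chi^2)\ell^{-1}+C\mu M^2 .
\]
It remains to choose $\ell$ to be a large multiple of $M^{-1/3}$.

(2) If $\mu=0$ and $|g_s|=|z_s|$, we use species $s$ alone and apply \eqref{BFL}. Suppose instead
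that $1$ and $2$ are Bose species with $z_1z_2<0$. Put $N_1$ particles of species $1$ in a state
$\psi$, and put $N_2:=\lfloor N_1|z_1/z_2|\rfloor$ particles of species $2$ in the state
$\chi^{\otimes N_2}$ with $\chi:=(\rho_\psi/N_1)^{1/2}$. The Cauchy-Schwarz inequality gives
$N_1\|\nabla\chi\|^2\le\|\nabla\psi\|^2$. Dropping $-D_\mu\le0$, we find
\[
E^{\cl}_{\V{N}}\le C\|\nabla\psi\|^2+z_1^2X[\psi]+(z_1N_1+z_2N_2)^2D_0(\chi^2).
\]
The last term is at most $C(1+\|\nabla\psi\|^2)$, so \eqref{BFL} applies again.

Finally, suppose that (A) holds and (B) fails. Then $|g_s|\le|z_s|\ne0$ for all $s$. If the Bose
charges all have the same sign, the failure of (B) forces $|g_s|=|z_s|$ for one of them. So, for
$\mu=0$, we are in case (2).
\end{proof}

\subsection{Comparison with the Classical Energy}\label{sseccl}

\begin{proof}[Proof of Theorem~\ref{thmcl}]
The upper bound is Proposition~\ref{propupper}. For the lower bound let $\ve<1/4$. We apply
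Proposition~\ref{propelim} with $W=0$, $\theta=0$, $\delta=c\ve N^{-3}$, and $\kappa/3$ in place of
$\kappa$. Given a $\delta$-pair, let $\tilde\psi$ be the normalization of
$e^{-\sum_ju_j(x_j)}\psi$. Then
\[
T[\tilde\psi]\le e^{4N\delta}T^{\V{u}}[\psi],\qquad
\big||\psi|^2-|\tilde\psi|^2\big|\le CN\delta|\tilde\psi|^2 .
\]
By \eqref{Hardy}, replacing $\psi$ by $\tilde\psi$ changes $\av{V}_\psi-D_0(\rho_\psi^g)$ by at
most $CN^3\delta(1+T[\tilde\psi])$. Hence, if $c$ is small,
\[
I\ge\inf_{\tilde\psi}\big\{(1-2\ve)T[\tilde\psi]+\av{V}_{\tilde\psi}-D_0(\rho^g_{\tilde\psi})\big\}-1
=\frac{E^{\cl}_{\V{N}}}{1-2\ve}-1 .
\]
The equality follows by dilation. Renaming $\ve$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corone}]
The stable cases are covered by Theorem~\ref{thmstab}. By Theorem~\ref{thmcl}, it remains to find
the order of $E_N^{\cl}$ in the other cases. For bosons with $|g|=|z|$ it is given by \eqref{BFL}.
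Let $|g|>|z|$. The trial functions in the proof of Theorem~\ref{thminstab}(1) give the upper bounds;
for bosons their kinetic energy is at most $CN$. For the lower bounds we drop $V\ge0$. Hardy's
inequality gives $D_0(\rho_\psi)\le CN^{3/2}T[\psi]^{1/2}$, which settles the case of bosons. For
fermions, $D_0(\rho_\psi)\le C\|\rho_\psi\|_{6/5}^2\le CN^{7/6}T[\psi]^{1/2}$ by the Lieb-Thirring
inequality $\int\rho_\psi^{5/3}\le CT[\psi]$ \cite{LT}.
\end{proof}

\section{The Thermodynamic Limit}\label{secTL}

Throughout this section we work under the hypotheses of Theorem~\ref{thmTL}, and constants may
depend on $\V{\zeta}$. We take an almost minimizing state in a huge container and restrict it to all
translates of a smaller one. Such sliding localizations go back to Conlon, Lieb, and Yau
\cite{CLY}; see also \cite{HLS}. The long range of the forces produces errors only at wavelengths
comparable to the size of the smaller container. We show by dominated convergence that these errors
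disappear.

\subsection{A Priori Bounds}

Theorem~\ref{thmmain} applies with $\theta=(1-\lambda^2)/2$, and the corresponding $Q$ is a
positive multiple of $(\V{z}\cdot\V{n})^2$. We write $\cR=\cR_\theta$. Let $\cG$ be bounded and put
$\cG_+:=\cG+B(0,1)$. On $\cG^N$ we have
$|\V{n}_B|1_{\{|\V{n}_B|\ge2\}}\ge|\V{n}_B|-1_{\{B\cap\cG\ne\emptyset\}}$. Integrating over the
radii in $[r/2,r]$, where $r\le1$, gives $\cR\ge cN/r-Cr^{-4}|\cG_+|$. For a sufficiently small
fixed $r$ it follows that
\begin{equation}\label{apriori}
H_{\V{N},\cG,\Lambda}-\V{\zeta}\cdot\V{N}\ge c\big(\Hf+\cR+N\big)-C|\cG_+| .
\end{equation}
Define $E_\Lambda(\cG)$ like $E(\cG)$, but with the cutoff. Both numbers are non-positive, as the
choice $\V{N}=0$ shows. By \eqref{apriori}, only finitely many $\V{N}$ matter in the infima,
uniformly in $\Lambda$. So Proposition~\ref{propren} implies
\begin{equation}\label{Econv}
-C|\cG_+|\le E(\cG)=\lim_{\Lambda\to\infty}E_\Lambda(\cG)\le0 .
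\end{equation}

Let $\varrho(k):=\sum_jz_je^{-ik\cdot x_j}$. We claim that
\begin{equation}\label{charge}
V\ge-C\cR,\qquad\int_{|k|\le K}\frac{|\varrho(k)|^2}{k^2}\dd k\le C(\cR+KN),\quad K\ge1 .
\end{equation}
The first bound follows from \eqref{balls}. For the second, we have
$\int_{R\ge1/K}(\V{z}\cdot\V{n}_B)^2\dd\fm\le C(\cR+KN)$, where the term $KN$ accounts for the
balls containing a single particle. By Plancherel's theorem the left hand side is a constant times
\[
\int|\varrho(k)|^2\int_{1/K}^\infty|\widehat{1_{B(0,R)}}(k)|^2\frac{\dd R}{R^5}\,\dd k .
\]
For $|k|\le K$, the radii between $1/|k|$ and $2/|k|$ contribute $c/k^2$ to the inner integral.

\subsection{Sliding Localization}

\begin{proof}[Proof of Theorem~\ref{thmTL}]
Let $\cG$ and $\cG'$ be two sets as in the theorem. It suffices to show that
\begin{equation}\label{goal}
\limsup_{\ell\to\infty}\frac{E(\ell\cG)}{|\ell\cG|}\le e_-:=\liminf_{L\to\infty}\frac{E(L\cG')}{|L\cG'|}.
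\end{equation}
By \eqref{Econv}, $e_-$ is finite and non-positive.

\emph{Step 1.} Choose $L_n\to\infty$, $\Lambda_n\to\infty$, particle numbers $\V{N}_n$, and
normalized vectors in the form domain of $H_n:=H_{\V{N}_n,L_n\cG',\Lambda_n}$, with expectations
$\av{\cdot}_n$, such that
\[
\epsilon_n:=\cV_n^{-1}\av{H_n-\V{\zeta}\cdot\V{N}_n}_n\longrightarrow e_-,\qquad\cV_n:=|L_n\cG'| .
\]
Define measures on $\RR^3$ by
\[
\dd\Sigma_n(k):=\frac{\av{|\varrho(k)|^2}_n}{4\pi^2k^2\,\cV_n}\,\dd k .
\]
For large $n$, the bounds \eqref{apriori} and \eqref{charge} give
\begin{equation}\label{bounds}
N_n+\av{\Hf}_n\le C\cV_n,\qquad\av{V}_n\ge-C\cV_n,\qquad\Sigma_n\{|k|\le K\}\le CK\quad(K\ge1).
\end{equation}
After passing to a subsequence, $\Sigma_n$ converges vaguely to a measure $\Sigma$ that obeys the
same bound. It may have an atom at the origin.

\emph{Step 2.} We recall how states on a Fock space are localized \cite{DG,HLS}. Let $J$ be a
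contraction on the one-particle space. Apply the second quantization of the isometry
$h\mapsto Jh\oplus(1-J^*J)^{1/2}h$ to a state, and trace out the second tensor factor. The
expectation of a normal ordered polynomial in the operators $a^\#(h)$ in the new state equals the
expectation of the same polynomial in the $a^\#(J^*h)$ in the old one.

Pick non-zero $\chi,\vartheta\in C_0^\infty(\cG;[0,1])$ with $\vartheta\chi=\chi$, and let
$0<\sigma\le1\le\ell$. Put $\chi_y:=\chi((\cdot-y)/\ell)$, and define $\vartheta_y$ in the same way.
We localize our $n$-th state with $J=\chi_y$ for each species of matter and with
$J=\vartheta_y1_{\{|k|>\sigma\}}$ for the field. Here $\vartheta_y$ acts in the position space of
the field quanta. Let $\cE_y$ be the energy of the resulting state, computed with the cutoff
$\Lambda_n$ and including the term $-\V{\zeta}\cdot\V{N}$. Its matter lies in $y+\ell\cG$, so
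$\cE_y\ge E_{\Lambda_n}(\ell\cG)$ by translation invariance. If $y+\ell\cG$ does not meet
$L_n\cG'$, then there is no matter and $\cE_y\ge0$. Thus
\begin{equation}\label{slide}
|L_n\cG'-\ell\cG|\;E_{\Lambda_n}(\ell\cG)\le\int_{\RR^3}\cE_y\,\dd y .
\end{equation}

\emph{Step 3.} We compute $\ell^{-3}\int\cE_y\dd y$ term by term. Constants $C'$ may depend on
$\chi$ and $\vartheta$. Set $a:=\int\chi^2$ and
\[
\eta(x):=\frac1a\int\chi(y)^2\chi(x+y)^2\dd y,\qquad
\eta_1(x):=\frac1a\int\chi(y)^2\vartheta(x+y)\,\dd y .
\]
Then $\eta$ is even, $\eta(0)\le1$, and $\eta_1(0)=1$.

The kinetic energy, the counter terms, and the chemical potentials contribute $a$ times their
original values, plus a localization error of at most $C'N_n/\ell^2$.

The field energy contributes $\av{\dd\Gamma(1_{\{|k|>\sigma\}}\tilde\omega)}_n$, where
$\tilde\omega(k)=(2\pi)^{-3}\int|\hat\vartheta(k')|^2\omega(k+k'/\ell)\dd k'$. Since $\omega$ is
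Lipschitz continuous and $\omega\ge|k|$, we have
$\tilde\omega\le(|\cG|+C'/(\ell\sigma))\,\omega$ for $|k|>\sigma$.

The interaction contributes $a\sum_jg_j\av{\vp(e_{x_j}1_{\{|k|>\sigma\}}\tilde v)}_n$, where
$\tilde v$ arises from $v_{\Lambda_n}$ by multiplication with $\eta_1(\cdot/\ell)$ in position
space. That is,
\[
\tilde v(k)=(2\pi)^{-3}\int\hat\eta_1(k')\,v_{\Lambda_n}(k-k'/\ell)\,\dd k' .
\]
Uniformly in $\Lambda$ we have $|v_\Lambda|\le|k|^{-1/2}$ and $|\nabla v_\Lambda|\le C|k|^{-3/2}$.
Splitting the integral at $|k'|=\ell|k|/2$ and using $\eta_1(0)=1$, we obtain
$|\tilde v-v_{\Lambda_n}|\le C'\ell^{-1}|k|^{-3/2}$. Recall that $\V{g}=\lambda\V{z}$. By
\eqref{bounds}, replacing $\tilde v$ by $v_{\Lambda_n}$ therefore costs at most
\[
\frac{C'}{\ell}\av{\Hf}_n^{1/2}\Big(\cV_n\int_{|k|>\sigma}\frac{\dd\Sigma_n}{k^2}\Big)^{1/2}
\le\frac{C'\cV_n}{\ell\sigma}.
\]

The modes $|k|\le\sigma$ are absent from the localized states. In the original state, their field
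energy and interaction add up to at least $-\cV_n\Sigma_n\{|k|\le\sigma\}$, as one sees by
completing the square.

The Coulomb energy contributes $a\sum_{i<j}z_iz_j\av{\eta((x_i-x_j)/\ell)/|x_i-x_j|}_n$. The
function $w(x):=(\eta(x)-\eta(0))/|x|$ is continuous with $w(0)=0$, and
\[
-\Delta w=-\frac{\Delta\eta}{|x|}+\frac{2x\cdot\nabla\eta}{|x|^3}.
\]
The right hand side has compact support, and its derivatives of order $l\ge0$ are
$O(|x|^{-1-l})$. Hence $\hat w=4\pi M/k^2$, where $M$ is continuous and
$|M(k)|\le C'/(1+k^2)$. Since $\eta/|x|$ is integrable, $M(0)=-\eta(0)$. By Fourier inversion, and
because $w(0)=0$, the Coulomb contribution equals
\[
a\,\eta(0)\av{V}_n+a\,\cV_n\int M(\ell k)\,\dd\Sigma_n(k).
\]

Adding up and using \eqref{bounds}, we arrive at
\begin{align*}
\frac1{\ell^3\cV_n}\int\cE_y\,\dd y\le{}&a\Big(\epsilon_n+C(1-\eta(0))+\Sigma_n\{|k|\le\sigma\}
+\int M(\ell k)\,\dd\Sigma_n(k)\Big)\\
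&+C(|\cG|-a)+\frac{C'}{\ell\sigma}.
\end{align*}

\emph{Step 4.} We insert this into \eqref{slide} and let $n\to\infty$. Then
$|L_n\cG'-\ell\cG|/\cV_n\to1$, because $\partial\cG'$ has measure zero, and
$E_{\Lambda_n}(\ell\cG)\to E(\ell\cG)$ by \eqref{Econv}. On the right hand side $\Sigma_n$ may be
replaced by $\Sigma$, by \eqref{bounds} and the decay of $M$. Next we let $\ell\to\infty$. By
dominated convergence, $\int M(\ell k)\dd\Sigma\to-\eta(0)\Sigma(\{0\})$. Then we let
$\sigma\downarrow0$, so that $\Sigma\{|k|\le\sigma\}\to\Sigma(\{0\})$. These two terms add up to
at most $C(1-\eta(0))$. Therefore
\[
\limsup_{\ell\to\infty}\frac{E(\ell\cG)}{\ell^3}\le a\big(e_-+C(1-\eta(0))\big)+C(|\cG|-a).
\]
Finally we let $\chi\uparrow1_\cG$. Then $a\to|\cG|$ and $\eta(0)\to1$, which proves \eqref{goal}.
\end{proof}

\begin{rem}\label{rempos}
Suppose that charges of both signs occur. Then $p(\V{\zeta})>0$ when all $\zeta_s$ are large. To
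see this, put one particle in each unit cell of a cube of side $L\in\NN$, using translates of one
fixed wave function. Choose the species so that the partial sums of the charges along each row
parallel to the first axis stay bounded. The charge density is then the $x_1$-derivative of a
bounded function supported in a volume $O(L^3)$, plus a bounded density in a slab of size
$1\times L\times L$. So its Coulomb energy is $O(L^3)$. Since the $w_{ij}$ have bounded Fourier
transforms, \eqref{trial} with $\sigma=K=1$ shows that these $L^3$ particles have energy at most
$CL^3$, with $C$ independent of $\V{\zeta}$.
\end{rem}

\appendix

\section{One Particle in a Vacuum Field}\label{appone}

Here we prove Lemma~\ref{lemone}. The exponential change of variables in Step~1 is the one that
Hairer and Labb\'e \cite{HL} used for the parabolic Anderson model. It suffices to treat one
species, whose index we drop. All constants are independent of $\Lambda$.

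For a random function $F$ on $\RR^3$, let
\[
\tn{F}_r:=\sup_{y\in\RR^3}\EE\Big[\sup_{|x-y|\le1}|F(x)|^r\Big]^{1/r}.
\]
Suppose that $F$ is stationary, takes values in the Wiener chaos of order $l\in\{1,2\}$, and has a
spectral measure supported in the ball of radius $2^n\ge1$. Then
\begin{equation}\label{sup}
\tn{F}_r\le Cr^{l/2}2^{3n/r}\,\EE[|F(0)|^2]^{1/2},\qquad r\ge4 .
\end{equation}
Indeed, the Sobolev inequality on balls of radius $2^{-n}$ bounds the supremum over a unit ball by
$C2^{3n/r}$ times the $L^r$-norm of $|F|+2^{-n}|\nabla F|$ on the doubled ball. We have
$\EE|\nabla F(0)|^2\le4^n\EE|F(0)|^2$, and Nelson's hypercontractivity bound gives
$\|\cdot\|_{L^r}\le(r-1)^{l/2}\|\cdot\|_{L^2}$ on the chaos of order $l$ \cite{Simon}.

\begin{proof}[Proof of Lemma~\ref{lemone}]
\emph{Step 1.} Define
\[
Y(x):=-2mg\,\phi\big(e_xv_\Lambda k^{-2}1_{\{|k|>1\}}\big),\qquad
Z:=|\nabla Y|^2-\EE|\nabla Y|^2,\qquad\nabla_Y:=\nabla-\nabla Y .
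\]
We have $\Delta Y=2mg\,\phi(e_xv_\Lambda1_{\{|k|>1\}})$, and integration by parts gives
$\|\nabla_Y\psi\|^2=\|\nabla\psi\|^2+\int(\Delta Y+|\nabla Y|^2)|\psi|^2$. So the left hand side of
the asserted inequality equals
\begin{equation}\label{step1}
\frac1{2m}\Big(\|\nabla_Y\psi\|^2-\int Z|\psi|^2\Big)+\int(A_0+c_\Lambda)|\psi|^2 .
\end{equation}
Here $A_0(x):=g\phi(e_xv_\Lambda1_{\{|k|\le1\}})$ satisfies $\tn{A_0}_4\le C$ by \eqref{sup}, and
\[
c_\Lambda:=E^{\ren}_\Lambda-2mg^2\int_{|k|>1}\frac{v_\Lambda^2}{k^2}\dd k
\ge-4m^2g^2\int_{|k|>1}\frac{v^2\omega}{|k|^4}\dd k\ge-C .
\]

\emph{Step 2.} For $n\in\NN_0$, write $Y=Y_{\le n}+Y_{>n}$, where $Y_{>n}$ contains the modes
$|k|>2^n$. Since $v\le C|k|^{-1/2}$ for $|k|>1$, the modes $2^{n}<|k|\le2^{n+1}$ contribute at most
$C4^{-n}$ to the variance of $Y$. The stationary random function $Z$ lies in the second chaos, and
its spectral density at $k$ is at most
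\[
C\int\frac{\dd k'}{(1+|k'|)^3(1+|k-k'|)^3}\le C\frac{\log(2+|k|)}{(1+|k|)^3}.
\]
Split $Z=\sum_{n\ge0}Z_n$, where $Z_0$ contains the frequencies $|k|\le1$ and $Z_n$ those with
$2^{n-1}<|k|\le2^n$. For finite $\Lambda$ the series converges locally uniformly, almost surely.
We have $\EE|Z_n(0)|^2\le C(n+1)$. For $n\ge1$ put $\V{b}_n:=\nabla\Delta^{-1}Z_n$, so that
$Z_n=\operatorname{div}\V{b}_n$. Let $\alpha:=\kappa/4$. Since $\tn{\cdot}_r$ increases with $r$,
the bound \eqref{sup} and dyadic summation give, for every finite $r$,
\begin{equation}\label{dyadic}
\tn{Z_n}_r+\tn{\nabla Y_{\le n}}_r\le C_{r,\kappa}2^{\alpha n},\qquad
\tn{\V{b}_n}_r+\tn{Y_{>n}}_r\le C_{r,\kappa}2^{-(1-\alpha)n}.
\end{equation}
They also give $\tn{Y_{>n}}_r\le C\sqrt r$ for $r\ge4$, whence $\tn{e^{2|Y_{>n}|}}_r\le C_r$
uniformly in $n$.

For $n\ge1$, integration by parts yields
\[
\int Z_n|\psi|^2=\int Z_n\big(1-e^{-2Y_{>n}}\big)|\psi|^2
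-2\int e^{-2Y_{>n}}\,\V{b}_n\cdot\Big(\operatorname{Re}\bar\psi\nabla_Y\psi
+|\psi|^2\nabla Y_{\le n}\Big).
\]
Summing over $n$, we obtain
\begin{equation}\label{step2}
\Big|\int Z|\psi|^2\Big|\le\int\big(A_1|\psi|^2+A_2|\psi||\nabla_Y\psi|\big)
\le\frac\ve2\|\nabla_Y\psi\|^2+\int\Big(A_1+\frac{A_2^2}{2\ve}\Big)|\psi|^2,
\end{equation}
where
\begin{align*}
A_1&:=|Z_0|+2\sum_{n\ge1}e^{2|Y_{>n}|}\big(|Z_n||Y_{>n}|+|\V{b}_n||\nabla Y_{\le n}|\big),\\
A_2&:=2\sum_{n\ge1}e^{2|Y_{>n}|}|\V{b}_n| .
\end{align*}
As $\alpha<1/4$, H\"older's inequality and \eqref{dyadic} show that
$\tn{A_1}_2+\tn{A_2}_2\le C_\kappa$.

\emph{Step 3.} It remains to replace $Y$ by a function bounded by $\delta$. For $a\in\ZZ^3$, the
random variable
\[
M_a:=\sup_{n\ge0}\,\sup_{|x-a|\le1}\big(2^{n/2}|Y_{>n}(x)|+2^{-\alpha n}|\nabla Y_{\le n}(x)|\big)
\]
has all its moments bounded uniformly in $a$ and $\Lambda$. This follows from \eqref{dyadic}, used
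with $\alpha/2$ in place of $\alpha$. Let $n_a$ be the least $n\ge0$ such that
$|Y_{>n}|\le\delta$ on $B(a,1)$. Then $2^{n_a/2}\le1+2M_a/\delta$. Let $\chi_a\ge0$ be a smooth
partition of unity consisting of translates of one function, with $\chi_a$ supported in $B(a,1)$.
We set
\[
u:=\sum_a\chi_aY_{>n_a}.
\]
Then $|u|\le\delta$, and
\[
|\nabla(Y-u)|=\Big|\sum_a\big(\chi_a\nabla Y_{\le n_a}-Y_{>n_a}\nabla\chi_a\big)\Big|
\le\sum_a\chi_aM_a\Big(1+\frac{2M_a}\delta\Big)^{2\alpha}+C .
\]
Hence $\tn{\nabla(Y-u)}_2^2\le C_\kappa\delta^{-\kappa}$. Finally,
\[
|\nabla_Y\psi|^2\ge\Big(1-\frac\ve2\Big)|(\nabla-\nabla u)\psi|^2-\frac2\ve|\nabla(Y-u)|^2|\psi|^2 .
\]
Together with \eqref{step1} and \eqref{step2}, this proves the lemma with
$A:=C\ve^{-1}\big(1+|A_0|+A_1+A_2^2+|\nabla(Y-u)|^2\big)$.
\end{proof}

\end{document}
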